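\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kC}{\mathcal{C}}

\title{\bf The phase transition of\\ cumulative merging percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In cumulative merging percolation, two clusters merge when their distance is at most the weight of the lighter one raised to a power $\alpha$. Ménard and Singh introduced this model to study the contact process on graphs with unbounded degrees. We show that, on a transitive graph with volume growth $V$, it has a sub-critical phase if and only if $\sum_k 2^{-k}\log V(2^{k\alpha})<\infty$. This and a companion result for Galton--Watson trees disprove their two conjectures. On $\Z^d$, with $\alpha\ge1$, we prove that there is no infinite cluster at criticality. When $d\alpha>1$ we find the tail of the cluster size below, at and above the critical point; the critical exponent is $d\alpha-1$ in every dimension.

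We also settle the range of their criterion for the contact process. If the model weighted by the degrees has no infinite cluster, then the contact process has a sub-critical phase. This holds for every $\alpha>1$ and fails for $\alpha=1$.
\end{abstract}

\tableofcontents

\section{Introduction}

In the contact process on a graph, infected sites recover at rate $1$ and infect each neighbour at rate $\lambda$. The critical rate $\lambda_c$ for survival is positive when the degrees are bounded. Otherwise the question is delicate: a site of degree $D$ holds the infection for a time exponential in $D$, and nearby sites of this kind sustain each other.

Ménard and Singh \cite{MS} turned this mechanism into a percolation model. Give each vertex $x$ a weight $r(x)\ge0$, write $r(A)$ for the total weight of a set, and fix $\alpha>0$. A partition of the vertices is \emph{admissible} if any two of its classes satisfy
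\begin{equation}\label{adm}
d(C,C')>\min\{r(C),r(C')\}^\alpha .
\end{equation}
The finest admissible partition is the \emph{cumulatively merged partition} (CMP), and its classes are the \emph{clusters}. In \emph{Bernoulli CMP}, sites are independently open (weight $1$) with probability $p$ and closed (weight $0$) otherwise. In \emph{degree-weighted CMP}, $r(x)=\deg(x)\mathbf 1\{\deg(x)\ge\Delta\}$.

They proved that Bernoulli CMP on $\Z^d$ has a non-trivial transition for $\alpha\ge1$. They also proved that $\lambda_c>0$ whenever degree-weighted CMP has no infinite cluster for some $\Delta$ and some $\alpha\ge5/2$. This gave $\lambda_c>0$ on random geometric graphs and Delaunay triangulations, and later on some long-range percolation graphs \cite{Can}.

Other methods have since dealt with the contact process on Galton--Watson trees \cite{HD,BNNS} and one-dimensional networks \cite{JLM}. The CMP has been adopted in physics to describe epidemic thresholds \cite{CP,CCPC}. As far as we know, the questions raised in \cite{MS} about the model itself have remained open. The main ones are these.
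\begin{itemize}
\item Is there a sub-critical phase on every graph of bounded degree, and on Galton--Watson trees with light tails? Conjectures 5.1 and 5.2 of \cite{MS} predict that there is.
\item Is there an infinite cluster at criticality, and how large are the finite clusters?
\item Does the criterion for the contact process hold with $\alpha=1$, the value that its heuristic derivation suggests?
\end{itemize}
We answer all three. For Bernoulli CMP, let $\kC_x$ be the cluster of $x$, taken empty if $x$ is closed. Fix a vertex $o$ and set
\[
\pi_p(n)=\P_p\{|\kC_o|\ge n\},\qquad \theta(p)=\P_p\{|\kC_o|=\infty\},\qquad p_c=\inf\{p:\theta(p)>0\}.
\]
Let $V(r)$ be the largest cardinality of a ball of radius $r$.

\medskip
\noindent\textit{Heuristic.} Let $q_n$ be the density of clusters of size about $n$. Two of them merge when they lie within distance $n^\alpha$, which suggests $q_{2n}\approx q_n^2V(n^\alpha)$. Each doubling of $n$ then lowers the cost per site, $\frac1n\log(1/q_n)$, by $\frac1{2n}\log V(n^\alpha)$. The initial cost $\log(1/p)$ can pay for all these discounts only if they are summable. The unstable balance $q_n\approx1/V(n^\alpha)$ should describe the critical point. This is also the largest density that \eqref{adm} allows, which is why the critical regime is accessible.

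\medskip
Section \ref{sec:det} sets up the combinatorial tools. Section \ref{sec:exist} decides when there is a phase transition.

\begin{theo}\label{th:growth}
Let $G$ be an infinite connected transitive graph and $\alpha>0$. Then $p_c>0$ if and only if
\begin{equation}\label{dini}
\sum_{k\ge0}2^{-k}\log V(2^{k\alpha})<\infty .
\end{equation}
\end{theo}

Thus, for $\alpha\ge1$, we have $p_c=0$ on every transitive graph of exponential growth, including regular trees of degree at least $3$. So Conjecture 5.1 of \cite{MS} is false. On the first Grigorchuk group, where $\log V(r)=r^{a+o(1)}$ with $a\approx0.767$ \cite{EZ}, the sub-critical phase disappears as $\alpha$ crosses $1/a$.

In the same section we disprove Conjecture 5.2 and prove the moment conjecture stated in \cite[Section 3.2]{MS}. We also answer the question of \cite{MS} on exponents below $1$: on $\Z$, we have $p_c<1$ exactly when $\alpha>1/2$.

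Section \ref{sec:crit} describes the transition.

\begin{theo}\label{th:cont}
If $G$ is transitive and $V(r)\ge cr^d$ with $d\alpha>1$, then $\theta$ is continuous on $[0,1]$. On $\Z$ with $\alpha=1$, we also have $\theta(p_c)=0$.
\end{theo}

\begin{theo}\label{th:tails}
Let $G$ be transitive with $V(r)\asymp r^d$, and suppose that $\alpha\ge1$ and $d\alpha>1$.
\begin{enumerate}
\item If $0<p<p_c$, then $-\log\pi_p(n)\asymp n$.
\item At the critical point, $\pi_{p_c}(n)\le Cn^{1-d\alpha}$ and
\[
\limsup_{n\to\infty}\frac{\log\pi_{p_c}(n)}{\log n}=1-d\alpha .
\]
\item If $p_c<p<1$, then $-\log\P_p\{n\le|\kC_o|<\infty\}\asymp n^{d\alpha}$.
\end{enumerate}
\end{theo}

In contrast with ordinary percolation, the critical exponent is explicit in every dimension and never reaches a mean-field value. Note that the lower bound in the second item is obtained only along a subsequence.

Section \ref{sec:cp} returns to the contact process.

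\begin{theo}\label{th:cp}
Consider degree-weighted CMP on infinite, connected, locally finite graphs.
\begin{enumerate}
\item If it has no infinite cluster for some $\alpha>1$ and some $\Delta$, then $\lambda_c>0$.
\item There is a tree with $\lambda_c=0$ on which, for $\alpha=1$ and $\Delta=3$, all clusters are singletons.
\item There is a tree with $\lambda_c>0$ on which, for $\alpha=1$, there is an infinite cluster for every $\Delta$.
\end{enumerate}
\end{theo}

Section \ref{sec:q} lists what remains open.

\section{Mergeable sets}\label{sec:det}

\subsection{Definition and general properties}

All graphs are infinite, connected and locally finite, and distances are always measured in $G$. Balls $B(x,r)$ are closed and may have non-integer radius. We have $V(r+s)\le V(r)V(s)$ for integers $r,s$. The positive constants $c,C$ may change from line to line.

We use the following facts from \cite[Section 2]{MS}. The CMP is obtained from the singletons by repeatedly merging two classes that violate \eqref{adm}, and the limit does not depend on the order. It is monotone in the weights and in $\alpha$. These facts remain true if $t^\alpha$ is replaced by a non-decreasing \emph{reach} $\ell(t)$, so $\alpha<1$ is allowed.

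Call a finite non-empty set $A$ \emph{$M$-mergeable} if, when each of its points has weight $M$, its only admissible partition is $\{A\}$. For $M=1$ we say \emph{mergeable}. An open mergeable set lies inside a cluster, and each cluster of open sites is an increasing union of open mergeable sets. If $A$ is such a cluster or a mergeable set, and $S\subsetneq A$ is finite and non-empty, then
\begin{equation}\label{split}
d(S,A\setminus S)\le|S|^\alpha .
\end{equation}
Otherwise, splitting off $S$ would give a finer admissible partition.

Besides the Harris and BK inequalities, we use \cite[Theorem 2.38]{Gri}: for an increasing event $E$ depending on finitely many sites,
\begin{equation}\label{power}
\P_{p^\gamma}(E)\le\P_p(E)^\gamma\qquad(\gamma\ge1).
\end{equation}

\subsection{Counting}

On $\Z^d$, entropy bounds for similar multi-scale objects appear in the study of long-range Ising contours \cite{FS,ABEH}. We need one that is exact in its dependence on the growth.

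\begin{lemm}\label{count}
Let $\Sigma(M)=\sum_{k\ge0}2^{-k}\log V((2^{k+1}M)^\alpha)$. A given vertex lies in at most $(16e^{\Sigma(M)})^n$ sets of size $n$ that are $M$-mergeable. A mergeable set of size $n$ has diameter at most $n^{1+\alpha}$, and at most $2n^\alpha\log_2n$ if $\alpha\ge1$.
\end{lemm}

\begin{proof}
At each merging step, draw a \emph{link} between two closest points of the two classes. The links form a spanning tree. Give a link level $k$ if the smaller class has size in $[2^k,2^{k+1})$. Its length is then at most $(2^{k+1}M)^\alpha$.

At most $n2^{-k}$ links have level $\ge k$. This is clear for $k=0$. For $k\ge1$, consider the classes of size $\ge2^k$ that are created from two classes of size $<2^k$. They are disjoint, so there are at most $n2^{-k}$ of them. Each link of level $\ge k$ lowers the number of classes of size $\ge2^k$ by one, which proves the claim.

Hence $\sum(\text{level}+1)\le2n$. There are at most $4^n$ rooted plane trees with $n$ vertices, at most $\binom{2n}{n-1}\le4^n$ ways to assign levels, and then at most $e^{n\Sigma(M)}$ embeddings in $G$.

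For $M=1$, each link has length at most $n^\alpha$. If $\alpha\ge1$, each of the at most $\log_2n$ levels has total length at most $n2^{-k}2^{(k+1)\alpha}\le2n^\alpha$.
\end{proof}

\subsection{Cores and satellites}

A large cluster can absorb many small ones that would not merge with each other. The next lemma shows that this happens along chains of strictly increasing size. It is a counterpart of the order on clusters in \cite[Section 2.2]{MS}. Set $\rho_m=(4m)^{2+\alpha}$.

\begin{lemm}\label{cores}
Let $A$ be mergeable with $|A|\ge m$. Then $A$ can be partitioned into mergeable \emph{cores}, of size in $[m,2m)$, and mergeable \emph{satellites}, of size $<m$, with the following properties.
\begin{enumerate}
\item Distinct satellites satisfy $d(S,S')>\min(|S|,|S'|)^\alpha$.
\item Each satellite $S$ has a \emph{parent} within distance $|S|^\alpha$, which is a core or a strictly smaller satellite.
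\item Following parents from a satellite of size $j$ leads to a core, and every point of the satellite is within distance $2j^{2+\alpha}$ of that core.
\item A core together with its descendants is a mergeable set of diameter at most $\rho_m$.
\end{enumerate}
\end{lemm}

\begin{proof}
Run the merging procedure in $A$, allowing only steps in which both classes have size $<m$, until no such step is left. This gives the partition and the first property. By \eqref{split}, some other piece lies within distance $|S|^\alpha$ of a satellite $S$. If that piece is a satellite, the first property forces it to be strictly smaller.

Sizes decrease along a chain of parents, so the chain ends at a core. Its total length is at most $\sum_{i\le j}(i^\alpha+i^{1+\alpha})\le2j^{2+\alpha}$. A core has size at least $m$, so it absorbs its descendants one at a time, parents first. The resulting diameter is at most $4m^{2+\alpha}+(2m)^{1+\alpha}\le\rho_m$.
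\end{proof}

We call this the decomposition of $A$ \emph{at threshold $m$}. The sets in the fourth item are its \emph{groups}.

\begin{coro}\label{local}
The event $\{|\kC_x|\ge m\}$ depends only on the sites of $B(x,\rho_m)$. In particular, $\pi_p(m)$ is a polynomial in $p$.
\end{coro}

\begin{proof}
On this event, $x$ lies in an open mergeable set of size at least $m$. The group containing $x$ is another such set, and it lies in $B(x,\rho_m)$.
\end{proof}

\subsection{A packing bound}

\begin{lemm}\label{pack}
On a transitive graph, for every $p$ and $n$,
\[
0\le\pi_p(n)-\theta(p)\le\sum_{j\ge0}\frac{2^{j+1}n}{V((2^jn)^\alpha/2)} .
\]
\end{lemm}

\begin{proof}
By \eqref{adm}, the ball $B(o,k^\alpha/2)$ meets at most one cluster of size $\ge k$. So at most $2k$ of its points lie in clusters of size in $[k,2k)$. Taking expectations gives $\P_p\{k\le|\kC_o|<2k\}\le2k/V(k^\alpha/2)$. Sum over $k=2^jn$.
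\end{proof}

\section{Existence of a phase transition}\label{sec:exist}

\subsection{Transitive graphs}

\begin{proof}[Proof of Theorem \ref{th:growth}]
Let $N_n$ be the number of mergeable sets of size $n$ containing $o$. If \eqref{dini} holds, Lemma \ref{count} gives $N_n\le K^n$ for some finite $K$. Then $\pi_p(n)\le\sum_{s\ge n}(Kp)^s$, so $p_c\ge1/K$. This direction does not use transitivity.

Suppose now that the series diverges and that $p_c>0$. We show that $N_n$ grows faster than exponentially, and also at most exponentially.

\medskip\noindent\emph{Step 1: there are many mergeable sets.}
Let $n=2^K$ and $a_k=\lfloor(2^{k\alpha}-1)/2\rfloor$. Fix a vertex $z$ with $d(o,z)>n^{1+\alpha}$, and a geodesic from each vertex to $z$. We build a sequence $y_1=o,y_2,\dots,y_n$. Given $y_i$, let $2^k$ be the largest power of $2$ dividing $i$. Walk $a_k+1$ steps from $y_i$ towards $z$, and choose $y_{i+1}$ anywhere within distance $a_k$ of the point reached. Then
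\[
d(y_i,y_{i+1})\le2^{k\alpha},\qquad d(y_{i+1},z)<d(y_i,z).
\]
By the second inequality, the points are distinct and their set determines their order. By the first and induction on $k$, each block $\{y_i: j2^k<i\le(j+1)2^k\}$ is mergeable. Exactly $n2^{-k-1}$ steps use the value $k$, so
\[
\frac1n\log N_n\ge\sum_{k<K}2^{-k-1}\log V(a_k).
\]
Once $a_k\ge1$ we have $V(2^{k\alpha})\le V(a_k)^4$. Hence the right-hand side tends to infinity with $K$.

\medskip\noindent\emph{Step 2: large clusters are rare.}
A transitive graph with $V(r)\le Cr^D$ for infinitely many $r$ has polynomial growth, by the theorem of Gromov and Trofimov \cite[Theorem 5.11]{Woe}. That would imply \eqref{dini}. So $W_n:=V(n^\alpha/2)\ge n^4$ for large $n$. Fix $p_0\in(0,p_c)$. For large $n$, Lemma \ref{pack} gives
\[
\pi_{p_0}(n)\le W_n^{-1/2}\sum_{j\ge0}\frac{2^{j+1}n}{(2^jn)^2}\le W_n^{-1/2}.
\]
Let $p=p_0^{12}$. By \eqref{power}, $\pi_p(n)\le W_n^{-6}$. Since $V(r)\le V(r/2)^3$ for $r\ge2$, we get $\pi_p(\lceil r^{1/\alpha}\rceil)\le V(r)^{-2}$ for large $r$. If the vertices are listed by distance from $o$, the $i$-th one satisfies $V(d(o,y))\ge i$. Therefore
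\[
\kappa:=\prod_{y\ne o}\Big(1-\pi_p\big(\lceil d(o,y)^{1/\alpha}\rceil\big)\Big)>0 .
\]

\noindent\emph{Step 3: a mergeable set can be isolated at exponential cost.}
Let $A\ni o$ be mergeable, and let $\omega'$ be the set of open sites outside $A$. Let $D_A$ be the event that, for all $x\in A$ and $y\notin A$, the cluster of $y$ in $\omega'$ has size less than $d(x,y)^{1/\alpha}$. By monotonicity and the Harris inequality, $\P_p(D_A)\ge\kappa^{|A|}$.

If $D_A$ holds and $A$ is open, then $A$ and the clusters of $\omega'$ form an admissible partition, so $\kC_o=A$. The two conditions are independent. Summing over $A$ gives $N_n(p\kappa)^n\le1$, which contradicts Step 1.
\end{proof}

\subsection{Galton--Watson trees and i.i.d.\ weights}

\begin{prop}\label{gw}
Let $\alpha\ge1$. Consider a Galton--Watson tree whose offspring variable $B$ is unbounded and has mean $\mu>1$. Almost surely on non-extinction, degree-weighted CMP has an infinite cluster for every $\Delta$.
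\end{prop}

\begin{proof}
We use a periodic form of the sparse pattern following Proposition 2.6 of \cite{MS}. Let $v(i)$ be the $2$-adic valuation of $i$. Set $y_1=0$ and $y_{i+1}=y_i+2^{\min(v(i),K)}$. With unit weights, these integers form an infinite cluster, as in Step 1 above. The pattern has period $L=(K/2+1)2^K$, with $2^K$ points per period.

Consider the lines of descent whose vertices in generations $y_1,y_2,\dots$ have at least $\Delta\ge1$ children. Observed every $L$ generations, they form a branching process with mean
\[
\big(\mu^{K/2}\,\E[B\mathbf 1\{B\ge\Delta\}]\big)^{2^K}.
\]
This exceeds $1$ for large $K$. So an infinite cluster exists with positive probability. Having no infinite cluster is inherited by the subtrees of the children of the root, and holds for finite trees. The usual zero-one law \cite[Chapter 5]{LP} concludes.
\end{proof}

Now take i.i.d.\ weights distributed as $\sigma Z$, with $\sigma>0$. If $Z$ is unbounded and $G$ is transitive and violates \eqref{dini}, Theorem \ref{th:growth} gives an infinite cluster for every $\sigma$. No tail condition helps there. On $\Z^d$, a moment of order $(4\alpha d)^2$ was shown to suffice in \cite{MS}, and order $\alpha d+\varepsilon$ was conjectured.

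\begin{prop}
If $V(r)\le Cr^d$ for $r\ge1$ and $\E[Z^{\alpha s}]<\infty$ for some $s>d$, then there is almost surely no infinite cluster for small $\sigma$.
\end{prop}

\begin{proof}
Suppose that $n\ge2$ sites, with weights $r_1,\dots,r_n$, merge by themselves into one class. Then all $r_i\ge1$. A link $e$ between classes of weights $w,w'$ has length $|e|\le(2ww'/(w+w'))^\alpha$. The product of $ww'/(w+w')$ over all merging steps telescopes to $\prod r_i/\sum r_i$. Hence
\[
1\le\prod_i(2r_i)^{\alpha s}\prod_e|e|^{-s}.
\]
Take expectations, and sum over plane trees and their embeddings rooted at a given vertex. Since $\sum_{y\ne x}d(x,y)^{-s}$ is bounded uniformly in $x$, the expected number of such sets is at most $(C\sigma^{\alpha s})^n$. This is summable for small $\sigma$.
\end{proof}

\subsection{The line}

\begin{theo}\label{th:line}
On $\Z$, we have $p_c<1$ if and only if $\alpha>1/2$.
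\end{theo}

We prove one direction for a more general reach, which is needed in Section \ref{sec:crit}. The proof uses the decomposition of a sparse set into islands, which goes back to Gács; see \cite{DRS}.

\begin{prop}\label{line}
Let the reach satisfy $\ell\ge1$, and $\ell(t)\ge t^a$ for large $t$, where $1/2<a<1$. Then Bernoulli CMP on $\Z$ has $p_c<1$.
\end{prop}

\begin{proof}
Take a large integer $L_0$ and set $L_{k+1}=\lceil4(10L_k)^{1/a}\rceil$. Let $E_0$ be the set of closed sites, and
\[
E_{k+1}=\{x\in E_k:\ 5L_k<|x-y|\le L_{k+1}\text{ for some }y\in E_k\}.
\]
The event $\{x\in E_k\}$ depends only on the sites within distance $2L_k$ of $x$. So $e_k=\P_p\{0\in E_k\}$ satisfies $e_{k+1}\le2L_{k+1}e_k^2$. Since $\log L_k=O(a^{-k})$ and $2a>1$, the series $\sum2^{-k}\log(2L_k)$ converges. Hence $e_k\le(C(1-p))^{2^k}$, and $L_ke_k\to0$ for $p$ close to $1$.

Set $b_0=1$ and $b_{k+1}=b_k/(1+20L_k/L_{k+1})$. For $L_0$ large, every $b_k$ is at least $1/2$. We claim that each interval $J$ with at least $10L_k$ sites and disjoint from $E_k$ contains an open mergeable set with two properties. It comes within $2L_k$ of both ends of $J$, and it fills a fraction at least $b_k$ of its convex hull.

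For $k=0$, take $J$ itself. Assume the claim for $k$, and let $J$ be such an interval for $k+1$. The points of $E_k\cap J$ form islands of diameter at most $5L_k$, at mutual distances greater than $L_{k+1}$. Remove the hulls of the islands. The remaining intervals have at least $L_{k+1}$ sites, except perhaps the first and the last, which we discard if they are shorter.

By induction, each interval kept contains a mergeable set of size at least $L_{k+1}/4$, whose hull has at least $L_{k+1}/2$ sites. Consecutive sets are at distance at most $10L_k\le\ell(L_{k+1}/4)$, so their union is mergeable. It comes within $L_{k+1}+8L_k\le2L_{k+1}$ of both ends and fills a fraction $b_{k+1}$ of its hull. This proves the claim.

So, with probability tending to $1$, an interval of $10L_k$ sites contains an open mergeable set of size at least $3L_k$. Thus $\pi_p(3L_k)\ge3/10-o(1)$, and $\theta(p)>0$.
\end{proof}

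\begin{proof}[Proof of Theorem \ref{th:line}]
By Proposition \ref{line} and monotonicity, it remains to treat $\alpha=1/2$ and $p<1$. Following \cite{MS}, call an interval $I$ \emph{stable} if each cluster $C$ of the open sites of $I$ has its $|C|^\alpha$-neighbourhood inside $I$. These clusters are then clusters of the whole configuration. If two disjoint stable intervals have at least $g$ sites each, and at most $g^2$ sites lie between them, then their convex hull is stable.

Let $q(g)>0$ be the probability that $[1,3g]$ contains a stable interval with at least $g$ sites. Set $g_0=100$, $g_{k+1}=\lfloor g_k^2/3\rfloor$ and $x_k=g_kq(g_k)/10$. Each outer third of a window of $3g_{k+1}$ sites contains at least $g_k/10$ disjoint blocks of $3g_k$ sites. Hence the middle third is covered by a stable interval inside the window with probability at least $(1-e^{-x_k})^2$. Since $g_k\ge4\cdot25^{2^k}$,
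\[
x_{k+1}\ge\frac{g_{k+1}}{40}\min(x_k,1)^2\ge2^{2^{k+1}}\min(x_k,1)^2 .
\]
So $\min(x_k,1)^{2^{-k}}$ at least doubles at each step until it reaches $1$, after which $x_k\to\infty$. The origin therefore lies in a finite stable interval almost surely.
\end{proof}

\section{The critical point and the two phases}\label{sec:crit}

\subsection{Continuity}

\begin{proof}[Proof of Theorem \ref{th:cont}]
If $V(r)\ge cr^d$ with $d\alpha>1$, Lemma \ref{pack} gives
\begin{equation}\label{unif}
0\le\pi_p(n)-\theta(p)\le Cn^{1-d\alpha}\qquad\text{uniformly in }p.
\end{equation}
By Corollary \ref{local}, $\theta$ is a uniform limit of polynomials, so it is continuous.

Now let $G=\Z$ and $\alpha=1$, and suppose that $\theta=\theta(p)>0$. We show that $\theta(p')>0$ for some $p'<p$, which implies $\theta(p_c)=0$. By \eqref{adm} there is only one infinite cluster $X$. It is stationary and ergodic, with density $\theta$.

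Let $I=[1,N]$, and consider the CMP of the set $X\cap I$ alone. We call its clusters \emph{pieces}. By \eqref{split}, each piece $S$ lies within distance $|S|$ of a strictly smaller piece or of a point of $X\setminus I$. Choosing one such parent for each piece gives a chain from $S$ that leaves $I$. Call $S$ \emph{left} or \emph{right} according to the side where it leaves.

A left piece $S$ lies entirely to the left of any other piece $S'$ with $|S'|\ge|S|$. Indeed, each piece $P$ of the chain has internal gaps at most $|P|$, and lies within $|P|$ of its parent. If the chain jumped over a point of $S'$, we would have $d(P,S')\le|P|\le|S'|$ for one of its pieces, contradicting \eqref{adm}. The symmetric statement holds for right pieces.

So the pieces occupy disjoint intervals, and at most two have any given size. Fix a largest piece $S^*$. The sizes are non-decreasing as one moves towards $S^*$ from either side. Hence each other piece $S$ borders a gap of $X$ of length greater than $|S|$. For any $n_0$, the pieces other than $S^*$ therefore have total size at most
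\[
2n_0^2+2\times(\text{total length of the gaps of $X$ in $I$ that are longer than }n_0).
\]
Given $\varepsilon>0$, the ergodic theorem shows that for large $n_0$ this is at most $\varepsilon N$, with probability tending to $1$ as $N\to\infty$.

Call a block of $N$ sites \emph{good} if it contains an open mergeable set of size at least $\theta N/2$ that comes within $\theta N/8$ of both ends. Taking $\varepsilon$ small compared with $\theta^2$ and using $S^*$, we find that a block is good with probability tending to $1$.

Tile $\Z$ by such blocks, which are independently good. Suppose that a family of good blocks is mergeable for the reach $\ell(j)=\max(1,\theta j/2)$. Then the union of the corresponding open sets is mergeable, by induction on the merging steps. By Proposition \ref{line}, for large $N$ the probability of being good strictly exceeds the critical value for $\ell$. This probability is a polynomial in $p$, so the same holds at some $p'<p$.
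\end{proof}

\subsection{Two criteria for sub-criticality}

For the rest of this section we make the assumptions of Theorem \ref{th:tails}. Then $0<p_c<1$, by Theorem \ref{th:growth} and \cite[Corollary 3.4]{MS}.

\begin{prop}\label{finite}
There are constants $C_1,K$ such that, if $C_1m^K\pi_p(m)<1$ for some $m$, then $\pi_p(n)$ decays exponentially.
\end{prop}

\begin{proof}
Let $A\ni o$ be an open mergeable set with $|A|\ge n\ge m$, decomposed at threshold $m$. Write $W=V(\rho_m)$, so that $W\ge\rho_m$. Each group has size at most $W$, so there are $s\ge n/W$ groups. Choose one point in each group, with $o$ among them.

These points form a $3W$-mergeable set. Otherwise, take a non-trivial admissible partition of them. Two classes with $j\le j'$ points correspond to unions of groups at distance greater than $(3Wj)^\alpha-2\rho_m\ge(Wj)^\alpha$. These unions would form a non-trivial admissible partition of $A$.

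The events $\{|\kC_x|\ge m\}$ at the chosen points occur disjointly. Lemma \ref{count} and the BK inequality give
\[
\pi_p(n)\le\sum_{s\ge n/W}\big(16e^{\Sigma(3W)}\pi_p(m)\big)^s .
\]
Finally, $e^{\Sigma(3W)}\le CW^{2d\alpha}$, which is bounded by a constant times a power of $m$.
\end{proof}

The exponent $K$ is large. The next proposition shows that any polynomial improvement on the packing bound is enough to reach it.

\begin{prop}\label{boost}
If $\pi_p(n)\le Cn^{1-d\alpha-\gamma}$ for some $\gamma>0$ and all $n$, then $\pi_p(n)$ decays faster than every power of $n$.
\end{prop}

\begin{proof}
Fix $\varepsilon>0$ with $(d\alpha+\gamma)\varepsilon\le\gamma/2$, then $\delta>0$ with $d(\alpha+3)\delta<\varepsilon$, and an integer $J$. Let $n$ be large in terms of these, and set
\[
m=\lceil n^{1-\varepsilon}\rceil,\qquad \Lambda=n^{(\alpha+3)\delta},\qquad R=n^\alpha\log^2n .
\]

\noindent\emph{Step 1: a likely event.}
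Call a ball \emph{$k$-crowded} if it contains $J$ disjoint open mergeable sets of size at least $k$. One such set provides $k$ points $x$ with $|\kC_x|\ge k$. By the Markov and BK inequalities, a ball of radius $r\ge1$ is $k$-crowded with probability at most
\[
\big(V(r)\pi_p(k)/k\big)^J\le\big(Cr^dk^{-d\alpha-\gamma}\big)^J .
\]
Let $\mathcal G$ be the event that both of the following hold:
\begin{itemize}
\item $B(o,R)$ is not $m$-crowded;
\item for each power of two $k\in[n^\delta,n]$, no ball of radius $k^\alpha\log^2n$ centred in $B(o,R)$ is $k$-crowded.
\end{itemize}
A union bound gives $\P_p(\mathcal G^c)\le n^{d\alpha+1-J\gamma\delta/2}$.

We show that, on $\mathcal G$, there is no open mergeable set $A\ni o$ with $n\le|A|<2n$. Suppose that there is one. By Lemma \ref{count}, $A\subset B(o,R)$.

\medskip\noindent\emph{Step 2: chains of satellites are short.}
Decompose any mergeable subset of $A$ at a threshold at most $m$. Let $k\le m$ be a power of two. We claim that every point of a satellite of size $<2k$ is within distance $k^\alpha\Lambda$ of its core.

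Follow the chain of parents. The terms of size less than $2n^\delta$ contribute at most $Cn^{(2+\alpha)\delta}$ to the distance, by Lemma \ref{cores}. Any term of size $j$ contributes at most $3j^\alpha\log_2n$, by Lemma \ref{count}. For a power of two $k'\in[n^\delta,k]$, the terms with size in $[k',2k')$ are consecutive in the chain. If there were $J$ of them, they would make a ball of radius $k'^\alpha\log^2n$ centred in $A$ a $k'$-crowded ball. So there are fewer than $J$, and they contribute at most $k'^\alpha\log^2n$. The total is at most $Cn^{(2+\alpha)\delta}+2k^\alpha\log^2n\le k^\alpha\Lambda$.

\medskip\noindent\emph{Step 3: the satellites are too light.}
Decompose $A$ at threshold $m$. On $\mathcal G$ there are fewer than $J$ cores. Fix a power of two $k<m$, and decompose each core again, at threshold $k$. This gives at most $2m/k$ sub-cores, each of diameter at most $k^\alpha\Lambda$. By Step 2, the core is covered by $2m/k$ balls of radius $2k^\alpha\Lambda$.

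By Step 2 again, the satellites of $A$ with size in $[k,2k)$ are covered by $2Jm/k$ balls of radius $3k^\alpha\Lambda$. These satellites are at mutual distances greater than $k^\alpha$. So each ball meets at most $V(4k^\alpha\Lambda)/V(k^\alpha/2)\le C\Lambda^d$ of them, and their total size is at most $CJm\Lambda^d$. Summing over $k$,
\[
|A|\le2Jm+CJm\Lambda^d\log n<n,
\]
a contradiction.

\medskip
If $|\kC_o|\ge n$, Lemma \ref{cores} gives an open mergeable set of size in $[n,2n)$ inside $B(o,\rho_n)$. By transitivity, $\pi_p(n)\le V(\rho_n)\P_p(\mathcal G^c)$. Since $J$ is arbitrary, the proposition follows.
\end{proof}

\subsection{Proof of Theorem \ref{th:tails}}

\noindent\emph{The critical point.} By continuity $\theta(p_c)=0$, so \eqref{unif} gives $\pi_{p_c}(n)\le Cn^{1-d\alpha}$. Suppose that the upper limit in the theorem is smaller than $1-d\alpha$. By Proposition \ref{boost}, we then have $C_1m^K\pi_{p_c}(m)<1$ for some $m$. By Corollary \ref{local}, this persists for some $p>p_c$. Proposition \ref{finite} then gives $\theta(p)=0$, which is absurd.

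\medskip\noindent\emph{Below the critical point.} Write $p=p_c^{\gamma}$ with $\gamma>1$. By \eqref{power}, $\pi_p(n)\le Cn^{\gamma(1-d\alpha)}$. Propositions \ref{boost} and \ref{finite} give exponential decay. Opening a path gives $\pi_p(n)\ge p^n$.

\medskip\noindent\emph{Above the critical point.} Write $\theta=\theta(p)>0$. If $k^\alpha\le2R$, at most $V(2R)/V(k^\alpha/2)$ clusters with size in $[k,2k)$ meet $B(o,R)$. So the clusters with size in $[m,(2R)^{1/\alpha})$ cover at most $Cm^{1-d\alpha}V(R)$ points of this ball. Fix $m$ such that this is at most $\theta V(R)/4$.

The events $\{|\kC_x|\ge m\}$ have probability at least $\theta$ and a bounded range of dependence. By Hoeffding's inequality for such variables \cite{Jan}, more than $\theta V(R)/2$ of them occur in $B(o,R)$, except with probability $e^{-cR^d}$. At most one cluster of size $\ge(2R)^{1/\alpha}$ meets the ball. On this likely event, some cluster $\mathcal K_R$ therefore has at least $\theta V(R)/4$ points in $B(o,R)$.

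Since $d\alpha>1$, condition \eqref{adm} forces $\mathcal K_R=\mathcal K_{2R}$ for large $R$, whenever both exist. Applying this at the radii $2^jR$, we find that an infinite cluster meets $B(o,R)$ except with probability $Ce^{-cR^d}$. If $n\le|\kC_o|<\infty$, no infinite cluster meets $B(o,n^\alpha)$. This gives the upper bound on the probability.

For the lower bound, open a path of $n$ vertices starting at $o$, and close the rest of $B(o,2n^\alpha)$. The path is then a cluster, and this has probability at least $p^n(1-p)^{V(2n^\alpha)}$. \qed

\section{Connection with the contact process}\label{sec:cp}

We use the graphical construction: recovery marks fall on vertices at rate $1$, and infection arrows fall on oriented edges at rate $\lambda$.

\subsection{Exponents larger than one}

The next lemma compares the contact process with a reversible chain. On homogeneous trees this chain was studied by Puha \cite{Puha}, and a related comparison underlies the recursions of \cite{BNNS}.

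\begin{lemm}\label{animal}
Suppose that, for infinitely many $n$, every connected set of $n$ vertices containing $o$ has total degree at most $Kn$. Then $\lambda_c\ge2^{-K}$.
\end{lemm}

\begin{proof}
Let $t_n$ be the number of subtrees of $G$ with $n$ vertices that contain $o$, for one of these $n$. In bond percolation with parameter $1/2$, the open component of $o$ equals a given such tree with probability at least $2^{-Kn}$. Hence $t_n\le2^{Kn}$.

Define a tree $T_t$ starting from $T_0=\{o\}$. At an arrow from $u\in T$ to $v\notin T$, add $v$ and the edge $uv$. At a recovery mark on a leaf other than $o$, delete that leaf. At a recovery mark on $o$ when $T=\{o\}$, jump to $\emptyset$. Until $T_t$ reaches size $n$, it contains every site infected by the contact process started from $o$.

Put conductance $\lambda^{|T|-1}$ between $T$ and each tree obtained from it by deleting a leaf other than $o$. Put conductance $1$ between $\{o\}$ and $\emptyset$. The jump chain of $T_t$ is the random walk on this network. So it reaches size $n$ before $\emptyset$ with probability equal to the effective conductance between $\emptyset$ and the trees of size $n$ \cite[Chapter 2]{LP}. This is at most $nt_n\lambda^{n-1}$, which tends to $0$ along our sequence if $\lambda<2^{-K}$. There are finitely many trees of size less than $n$, so otherwise the chain reaches $\emptyset$ in finite time.
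\end{proof}

\begin{proof}[Proof of Theorem \ref{th:cp}, items 1 and 3]
Let $R(n)<\infty$ be the largest weight of a cluster meeting $B(o,n-1)$. Then $R(n)\le2n$ for infinitely many $n$. Otherwise, for all large $n$, clusters attaining $R(n)$ and $R(n+1)$ would have weights above $2n$ and lie within distance $2n$. They would all coincide, giving a cluster of infinite weight.

Take such an $n$, and a connected set $A\ni o$ with $n$ vertices. Clusters with weight in $[2^k,2^{k+1})$ are at mutual distances greater than $2^{k\alpha}$. Suppose that at least two of them meet $A$, and choose a point of $A$ in each. The balls of radius $2^{k\alpha}/2$ around these points are disjoint. Each contains at least $2^{k\alpha}/2$ points of $A$, because $A$ is connected. So at most $1+2n2^{-k\alpha}$ such clusters meet $A$, and
\[
\sum_{x\in A}\deg(x)\le\Delta n+\sum_{k:\,2^k\le2n}2^{k+1}\big(1+2n2^{-k\alpha}\big)\le Cn,
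\]
since $\alpha>1$. Lemma \ref{animal} proves item 1.

For item 3, take the half-line $\{0,1,\dots\}$ and attach $2^k$ leaves to the vertex $2^k$, for every $k\ge0$. For any $\Delta$, the vertices $2^k\ge\Delta$ merge into an infinite cluster. A connected set of $n$ vertices containing $0$ has total degree at most $4n$, so $\lambda_c>0$.
\end{proof}

\subsection{Failure at exponent one}

Let $L_j=j!$. A positive integer has \emph{level} $j$ if it is divisible by $L_j$ but not by $L_{j+1}$. Let $H$ be the half-line with $L_j/2$ leaves attached to each vertex of level $j\ge4$. Two such hubs, of levels $j\le j'$, are at distance at least $L_j>L_j/2+2$. So for $\alpha=1$ and $\Delta=3$, all clusters are singletons.

We show that the contact process on $H$ survives for every $\lambda>0$. The reason is that each level lowers the cost per unit length of crossing the line by a fixed amount.

Fix $\lambda$ and set $\beta=(1-e^{-\lambda/2})/6$. A star with $D$ leaves is \emph{lit} if at least $\beta D$ of its leaves are infected. Estimates of the following kind are standard; see for instance \cite{MVY}.

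\begin{lemm}\label{star}
There are $c_0,c_1>0$, depending only on $\lambda$, such that the following holds on a star with $D$ leaves, for $D$ large.
\begin{enumerate}
\item If the hub is infected at time $0$, the star is lit at time $1$ with probability at least $c_0$.
\item If the star is lit at time $0$, then with probability at least $1-e^{-c_1D}$ the hub is infected during at least half of $[0,1]$ and the star is lit at time $1$.
\end{enumerate}
\end{lemm}

\begin{proof}
Consider item 2. Except with probability $e^{-cD}$, a third of all leaves and a third of the infected leaves have no recovery mark in $[0,1]$. The latter send arrows to the hub at rate $a\ge\lambda\beta D/3$. Let $U$ be the time the hub spends healthy if only these arrows are used. Then $U$ is dominated by a sum of $N+1$ independent exponential variables of rate $a$, where $N$ is Poisson with mean $1$. So $\E[e^{aU/2}]\le2e$, and $\P\{U>1/2\}\le2e^{1-a/4}$.

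Given that $U\le1/2$, each unmarked leaf is infected by the hub independently with probability at least $6\beta$. Hence the star is lit at time $1$ except with probability $e^{-cD}$. For item 1, use this last argument on the event that the hub has no recovery mark in $[0,1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:cp}, item 2]
Throughout, $j$ is large. Set $t_j=\lceil e^{c_1L_{j-1}}\rceil$ and $N_j=\lceil e^{c_1L_j/4}\rceil$. Let $H_j$ be the segment $[1,L_j]$ together with the leaves attached to its vertices other than $L_j$. Let $s_j>0$ be the probability that the process on $H_j$, started from vertex $1$, infects $L_j$ by time $t_j$.

Start from a lit star of level $j$, with hub $x$. The event in Lemma \ref{star}, item 2, holds on each of $N_j$ consecutive unit intervals, except with probability $2e^{-c_1L_j/4}$. Cut this period into windows of length $t_j+2$. There are at least $e^{c_1L_j/5}$ of them.

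In each window, the hub may infect $x+1$ during the first unit of time. The infection may then cross the copy of $H_j$ ending at $x+L_j$, and light the star there. These attempts use disjoint time windows, and clocks that do not belong to the first star. Each succeeds with probability at least $6\beta c_0s_j$. So the next star is reached and lit by time $N_j$ with probability at least
\[
u_j=\big(1-2e^{-c_1L_j/4}\big)\Big(1-\exp\big(-6\beta c_0s_je^{c_1L_j/5}\big)\Big).
\]

To cross $H_{j+1}$, first cross $H_j$ and light the star at $L_j$. Then make $j$ such steps, of which the last only needs to reach $L_{j+1}$. This takes time at most $t_j+1+jN_j\le t_{j+1}$. By the strong Markov property and monotonicity,
\[
s_{j+1}\ge c_0s_ju_j^j .
\]
Let $\kappa_j=-L_j^{-1}\log s_j$. Then $-\log u_j\le L_j(\kappa_j-c_1/5)_++C$, and so
\[
\kappa_{j+1}\le\frac{\kappa_j}{j+1}+\frac j{j+1}\Big(\kappa_j-\frac{c_1}5\Big)_++\frac C{L_j}.
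\]
For large $j$ this gives $\kappa_{j+1}\le\max(\kappa_j-c_1/10,\,c_1/10)$. Hence $\kappa_j\le c_1/10$ eventually, and $\sum_jj(1-u_j)<\infty$.

With positive probability, the infection therefore lights in turn the stars at $L_j,2L_j,\dots,jL_j$, for all large $j$. It crosses every edge of the half-line beyond some point. Each crossing requires a new exponential waiting time of rate $\lambda$, so the infection survives for all time.
\end{proof}

\section{Questions and possible extensions}\label{sec:q}

Theorem \ref{th:tails} identifies the critical exponent, but it does not give a lower bound for every $n$. We expect that $\pi_{p_c}(n)\asymp n^{1-d\alpha}$. The missing ingredient is control of chains of satellites at criticality, since Step 2 of Proposition \ref{boost} uses the improved decay at smaller scales. We also have no formula for $p_c$, nor for the exponent with which $\theta$ vanishes at $p_c$.

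The packing bound gives nothing when $d\alpha\le1$. For $\alpha=1$ we treated $\Z$ by a separate argument, but not the other transitive graphs of linear growth. On $\Z$ with $1/2<\alpha<1$, we expect an infinite cluster at criticality.

Finally, the transition is continuous on groups of intermediate growth by Theorem \ref{th:cont}. When \eqref{dini} holds on such a group, does $\pi_p(n)$ decay exponentially for every $p<p_c$?

\end{document}
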